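# The exact cost of long memory in kernel regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Singer, Krivobokova and Munk proved that kernel partial least squares (KPLS) has squared error $O_P(n^{-2qr/(2r+s)})$ for Gaussian covariates whose correlations decay like $h^{-q}$, $0<q<1$. Here $r$ measures smoothness and $s$ measures capacity. They concluded that long memory slows learning. We show that the minimax rate is
$$n^{-2r/(2r+s)}+n^{-(2+qs)/(2+s)},$$
and that KPLS attains it without knowing $q$, $r$ or $s$. Long memory therefore costs nothing unless $q<(2r-2)/(2r+s)$. For $r\le1$, the i.i.d. rate holds whenever correlations are $o(1/\log h)$. If the marginal law is known, this condition also preserves the exact minimax constant for every $r\ge 1/2$, and the logarithmic threshold is sharp. The main tool is a matrix sampling theorem that requires no mixing.

## 1. Setting and previous work

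We observe $y_t=f(X_t)+\varepsilon_t$. The errors are independent of one another and of the design, and satisfy $\mathbb Ee^{u\varepsilon_t}\le e^{u^2/2}$ for all real $u$.

Fix $d$ and a nonincreasing sequence $\rho\ge 0$ with $\rho(0)=1$. We assume:

**(D)** $X_t=G(Z_t)$ for a measurable map $G$. The $Z_t$ are jointly Gaussian, each has law $\gamma=N(0,I_d)$, and $\|\mathbb EZ_tZ_{t'}^\top\|\le\rho(|t-t'|)$ for all observed times $t,t'$.

Only $(X_t,y_t)$ is observed. The Gaussian time series of [1] correspond to linear $G$ and $\rho(h)=(1+h)^{-q}$. As in [1], the covariance bound concerns the observed lags. Our only decay assumption is Berman's condition [2]:

**(B)** $\rho(h)\log h\to0$.

Let $K$ be a measurable kernel with $K(x,x)\le1$ and separable reproducing kernel Hilbert space $\mathcal H$. Write $K_x=K(\cdot,x)$, let $P_X$ be the law of $X_t$, and let $L$ be the integral operator of $K$ on $L^2(P_X)$. Put
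$$S=\mathbb E\,K_{X_1}\otimes K_{X_1},\quad S_n=\frac1n\sum_{t\le n}K_{X_t}\otimes K_{X_t},\quad \mathcal N(\lambda)=\operatorname{tr}S(S+\lambda)^{-1}.$$
We use $\|\cdot\|$ for Hilbert space and operator norms, $\|\cdot\|_2$ for the $L^2(P_X)$ norm, and $\|\cdot\|_n$ for its empirical version. The usual source and capacity conditions are:

**(S)** $f=L^ru$ with $\|u\|_2\le1$ and $r>0$.

**(C)** $\mathcal N(\lambda)\le Q\lambda^{-s}$ for all $\lambda>0$, with $0<s\le1$.

**Previous results.** For i.i.d. data and $2r+s>1$, the minimax squared error is $n^{-2r/(2r+s)}$ [3, 4]. Conjugate gradient methods and KPLS for i.i.d. data are studied in [5, 6].

For long-memory Gaussian covariates and general kernels, the best bound I know is $n^{-2qr/(2r+s)}$, for $r\ge1/2$ [1]. No matching lower bound was given.

Rates of i.i.d. order under slow mixing appear in [7, 8]. Those results do not cover (D), since even long-memory fractional Gaussian noise is not strongly mixing. Local smoothers are known to be fairly insensitive to long memory in the design [9, 10]. Recent work treats the in-sample error of piecewise polynomials [11] and parametric models [12].

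## 2. New results

Let $b=n^{-1}\sum_{t\le n}y_tK_{X_t}$. The KPLS iterate $\hat f_m$ minimizes $\sum_{t\le n}(y_t-g(X_t))^2$ over
$$g\in\operatorname{span}(b,S_nb,\dots,S_n^{m-1}b),$$
and $\hat f_0=0$. Set
$$\beta=(\log\log n)^{-1/2},\qquad \lambda_n=n^{-1+\beta},\qquad \bar\rho_n=\frac1n\sum_{h=0}^{n-1}\rho(h).$$
Given $2n$ observations, compute the iterates from the first half. Let $\hat f$ be the iterate that minimizes
$$\frac1n\sum_{t=n+1}^{2n}(y_t-\hat f_m(X_t))^2+\lambda_n\|\hat f_m\|^2,\qquad 0\le m\le n.$$
This rule involves no unknown parameter. The $O_P$ bounds below are uniform over all kernels, designs and targets satisfying the stated assumptions.

**Theorem 1 (upper bound).** Under (D), (B) and (S),
$$\|\hat f-f\|_2^2=O_P\Big(\min_{\lambda_n\le\lambda\le1}\mathcal B(\lambda)\Big),\qquad \mathcal B(\lambda)=\lambda^{2r}+\bar\rho_n\lambda^2+\frac{\mathcal N(\lambda)}n+\lambda_n .$$
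If (C) also holds and $2r+s>1$, then
$$\|\hat f-f\|_2^2=O_P\Big(n^{-2r/(2r+s)}+(\bar\rho_n^{\,s}/n^2)^{1/(2+s)}\Big).\tag{1}$$
For $r\le1$, this is always the i.i.d. rate.

For example, the long-memory simulation in [1] has $q=1/4$, $r=4.5$ and logarithmic $\mathcal N$. Theorem 1 improves its squared-error bound from $n^{-1/4+o(1)}$ to $n^{-1+o(1)}$.

**Theorem 2 (minimax rate).** Let $\rho(h)=(1+h)^{-q}$ with $0<q<1$, and let $2r+s>1$. Define
$$\psi_n(q)=n^{-2r/(2r+s)}+n^{-(2+qs)/(2+s)}.$$

(a) Under (D), (S) and (C), $\|\hat f-f\|_2^2=O_P(\psi_n(q))$.

(b) Take $d\ge2$, $Q=2$, standard normal errors, and the linear kernel on the unit ball of $\ell^2$. There is $c>0$ such that, for large $n$, every estimator $\tilde f$ based on $n$ observations satisfies
$$\sup_{(Z,G,f)}\mathbb P\big(\|\tilde f-f\|_2^2\ge c\,\psi_n(q)\big)\ge c.$$
The supremum is over all models satisfying (D), (S) and (C). It may be restricted to stationary $Z$.

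(c) If $Z$ must be stationary and obey the covariance bound at all lags, including unobserved ones, then (b) holds with $\psi_n(q+q/d)$.

Thus the i.i.d. rate holds exactly when $q\ge(2r-2)/(2r+s)$. The second term has a simple explanation. A long-memory sample determines its marginal law only up to a perturbation of size $n^{-q/2}$. For $r>1$, the class (S) is sensitive to that perturbation.

When the marginal is known, even the leading constant is unaffected. Fix $G$ and $K$, and take standard normal errors. Suppose that $r\ge1/2$ and that $L$ has eigenvalues $\mu_j\asymp j^{-1/s}$, with $0<s<1$. Define the conditional minimax risk
$$\mathcal R_n=\inf_{\tilde f}\sup_{f\text{ satisfying (S)}}\mathbb E\big[\|\tilde f-f\|_2^2\mid X_1,\dots,X_n\big].$$
Let $\mathcal R_n^\circ$ be the minimax risk over the ellipsoid $\sum\mu_j^{-2r}\theta_j^2\le1$ in the Gaussian sequence model with noise variance $1/n$.

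**Theorem 3 (exact constant and sharp threshold).**

(a) Under (D) and (B), $\mathcal R_n/\mathcal R_n^\circ\to1$ in probability.

(b) Let $X_t=Z_t$ be a scalar stationary standard Gaussian sequence whose correlation function $\rho$ is convex and decreases to zero. If (B) fails, there is a kernel as above such that, for every constant $C$,
$$\limsup_n\mathbb P(\mathcal R_n>C\mathcal R_n^\circ)>0.$$

The probabilistic core is the following result. It recovers the i.i.d. matrix Chernoff sample size up to a factor $n^{o(1)}$.

**Theorem 4 (sampling theorem).** Assume (D) and (B). There is a sequence $\eta_n\to0$, depending only on $\rho$ and $d$, with the following property. Let $\varphi$ be a measurable map from $\mathbb R^d$ to a separable Hilbert space, and put $A=\varphi\otimes\varphi$. If $\|\mathbb EA(Z_1)\|\le1$ and $\sup\|\varphi\|^2\le n^{1-\beta}$, then
$$\mathbb E\Big\|\frac1n\sum_{t\le n}A(Z_t)-\mathbb EA(Z_1)\Big\|\le\eta_n.$$

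The dimension $d$ is fixed throughout. For the smaller class in Theorem 2(c), the second exponent is shown to be sharp only as $d\to\infty$. In the proofs, $n$ is sufficiently large and the constants $c,C$ may change from line to line.

## 3. Proof of the sampling theorem

We split $A$ by Hermite degree, as in the reduction principle of Dehling and Taqqu [13], but at a degree that grows with $n$. Positivity controls the low degrees. A trace moment inequality controls the high degrees.

Let $h_\alpha$ be the orthonormal Hermite polynomials on $\mathbb R^d$. The Mehler operator
$$U_aF(z)=\int F(az+\sqrt{1-a^2}\,v)\,d\gamma(v)$$
multiplies the component of degree $j$ by $a^j$. Nelson's hypercontractive inequality states that $\|U_{(p-1)^{-1/2}}F\|_{L^p}\le\|F\|_{L^2}$ for $p\ge2$. It also holds for Hilbert-valued $F$, because $\|U_aF\|\le U_a\|F\|$ pointwise.

The first lemma is a version of Taqqu's moment bound [14].

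**Lemma 5.** Let $p\ge2$. Let $\xi_1,\dots,\xi_p$ be jointly Gaussian, each with law $\gamma$, with cross-covariances of norm at most $\delta\le(p-1)^{-2}$. Let $F\in L^p(\gamma)$ be Hilbert-valued, with no Hermite component of degree below $k$. Every $p$-linear form $\mathsf T$ of norm at most one satisfies
$$|\mathbb E\,\mathsf T(F(\xi_1),\dots,F(\xi_p))|\le\|U_{(p-1)\sqrt\delta}F\|_{L^2}^p\le\big((p-1)^2\delta\big)^{kp/2}\|F\|_{L^2}^p.$$

*Proof.* We may assume $\theta=(p-1)\delta>0$. The joint covariance is $I+E$, where $E$ has zero diagonal blocks and $\|E\|\le\theta$. Hence, in law,
$$\xi_i=\sqrt\theta\,\zeta_i+\sqrt{1-\theta}\,v_i,$$
where $(\zeta_i)$ is Gaussian with covariance $I+E/\theta$, and the $v_i$ are standard Gaussians independent of one another and of $(\zeta_i)$.

Integrating out the $v_i$ and applying Hölder's inequality gives the bound $\|U_{\sqrt\theta}F\|_{L^p}^p$. Now apply hypercontractivity. ∎

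The case $p=2$ shows that, if $F$ has no component of degree below $j\ge 1$,
$$\mathbb E\Big\|\frac1n\sum_{t\le n}F(Z_t)\Big\|^2\le v_j\|F\|_{L^2}^2,\qquad v_j:=\frac2n\sum_{h=0}^{n-1}\rho(h)^j.\tag{2}$$

For a random operator $M$, write $[M]_p=(\mathbb E\operatorname{tr}|M|^p)^{1/p}$. The next lemma adapts Pisier's argument for $p$-orthogonal sums [15].

**Lemma 6.** Let $p$ be even. Let $F_i$ be finitely many random self-adjoint operators with $\mathbb E\|F_i\|_{\rm HS}^p<\infty$. Put
$$M=\sum_iF_i,\quad V=\Big[\Big(\sum_iF_i^2\Big)^{1/2}\Big]_p,\quad \Phi=\sum_{i_1,\dots,i_p\text{ distinct}}\mathbb E\operatorname{tr}F_{i_1}\cdots F_{i_p}.$$
Then $[M]_p\le\max\{2p^{3/2}V,(2|\Phi|)^{1/p}\}$.

*Proof.* The indicator that $i_1,\dots,i_p$ are distinct equals $\det(1\{i_a=i_b\})_{a,b}$. Thus $\Phi=\sum_\sigma\operatorname{sgn}(\sigma)\Psi_\sigma$, where $\Psi_\sigma$ is the sum over index tuples that are constant on each cycle of the permutation $\sigma$. In particular, $\Psi_{\rm id}=[M]_p^p$.

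A cycle of length $l$ imposes a chain of $l-1$ equalities. Write each as $1\{i=i'\}=\mathbb E\epsilon_i\epsilon_{i'}$, using a fresh Rademacher sequence. Then $\Psi_\sigma=\mathbb E\operatorname{tr}M_1\cdots M_p$. At a fixed point of $\sigma$, $M_a=M$. At any other position, $M_a=\sum_i\epsilon_iF_i$ for some Rademacher sequence independent of the $F_i$.

The noncommutative Khintchine inequality [16] gives $[\sum_i\epsilon_iF_i]_p\le\sqrt p\,V$. At most $p^j$ permutations move exactly $j$ points. By Hölder's inequality,
$$[M]_p^p\le|\Phi|+\sum_{j=2}^p(p^{3/2}V)^j[M]_p^{p-j}.$$
If $[M]_p>2p^{3/2}V$, the last sum is at most $[M]_p^p/2$. ∎

**Proof of Theorem 4.** Put
$$\Lambda=\log n,\quad N=n^{1-\beta},\quad \ell=\lceil n^{\beta/10}\rceil,\quad \delta=\rho(\ell),\quad k=\lceil8\Lambda/\log\Lambda\rceil.$$
Let $p$ be the least even integer at least $\log\Lambda$. By (B), $\delta\le10/(\beta\Lambda)$. Therefore
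$$p^2\delta\le\Lambda^{-1/2},\qquad (p^2\delta)^{k/2}\le n^{-2}.\tag{3}$$
Since $\beta=(\log\Lambda)^{-1/2}$, each of $n^{1/p}$, $k$ and $(C\log\Lambda)^k$ is $n^{o(\beta)}$.

*Truncation.* We may set $\varphi=0$ outside the ball $|z|^2\le6\Lambda$. The complement has Gaussian measure $O(n^{-2})$, so this changes the quantity to be bounded by $O(1/n)$.

Let $m_\alpha$ be the maximum of $|h_\alpha|$ on this ball. The unnormalized Hermite polynomials satisfy
$$|H_j(x)|=|\mathbb E(x+i\xi)^j|\le(|x|+\sqrt j)^j,\qquad \xi\sim N(0,1).$$
For $|\alpha|=j\le k\le\Lambda$, this gives $m_\alpha\le(4\sqrt\Lambda)^j/\sqrt{\alpha!}$. There are at most $d^j$ such $\alpha$, and $1/\alpha!\le d^j/j!$. With $c_0=16d^3$, it follows that
$$\sum_{|\alpha|=j}m_\alpha\le a_j:=\frac{(c_0\Lambda)^{j/2}}{\sqrt{j!}},\qquad \sum_{j<k}a_j\le k\Big(\frac{ec_0\Lambda}k\Big)^{k/2}=n^{o(\beta)}.$$

Write $A=P+F$, where $P=\sum_{|\alpha|<k}h_\alpha A_\alpha$ and $A_\alpha=\int h_\alpha A\,d\gamma$. Positivity of $A$ gives $-m_\alpha A_0\preceq A_\alpha\preceq m_\alpha A_0$. Thus $\|A_\alpha\|\le m_\alpha$. Also, the trace norm of $A_\alpha$ is at most $nm_\alpha$.

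*Low degrees.* Let $\rho_*=\rho(\lceil\sqrt n\rceil)$, so that $v_j\le4n^{-1/2}+2\rho_*^j$. By (2),
$$\mathbb E\Big\|\frac1n\sum_tP(Z_t)-A_0\Big\|\le\sum_{1\le j<k}a_j\sqrt{v_j}\le n^{-1/4+o(1)}+\sqrt2\sum_{j\ge1}\frac{(c_0\Lambda\rho_*)^{j/2}}{\sqrt{j!}}.$$
This tends to zero, because $\Lambda\rho_*\to0$ by (B).

*High degrees.* Hypercontractivity and the two bounds on $A_\alpha$ give
$$R:=[P(Z_1)]_p\le p^{k/2}n^{1/p}\sum_{j<k}a_j=n^{o(\beta)}.$$
Fix a residue class $I\subset\{1,\dots,n\}$ modulo $\ell$. Apply Lemma 6 to $(F(Z_t))_{t\in I}$, and put $x=[M]_p<\infty$.

The $L^2$ Hilbert–Schmidt norm of $F$ is at most $n$. Lemma 5 and (3) therefore give $|\Phi|\le n^p(n^{-2}n)^p=1$.

The operator $Y=\sum_{t\in I}A(Z_t)$ has rank at most $n$. Hence
$$[Y]_{p/2}\le n^{1/p}[Y]_p\le n^{1/p}(x+nR).$$
The quantity $V$ is the $[\,\cdot\,]_p$ norm of the column operator $(F(Z_t))_{t\in I}$. Using $F=A-P$, the triangle inequality and $A^2\preceq NA$, we obtain
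$$V\le\sqrt{N[Y]_{p/2}}+\sqrt n\,R.$$
Lemma 6 now gives $x\le n^{o(\beta)}(\sqrt{Nx}+\sqrt{Nn})$. As $N\le n$, it follows that $x\le n^{o(\beta)}\sqrt{Nn}$. Summing over the $\ell$ residue classes yields
$$\mathbb E\Big\|\frac1n\sum_tF(Z_t)\Big\|\le n^{\beta/10-\beta/2+o(\beta)}\to0.\qquad∎$$

Apply Theorem 4 to $\varphi(z)=(S+\lambda_n)^{-1/2}K_{G(z)}$. There is then a random $\eta=o_P(1)$ such that
$$(1-\eta)(S+\lambda)\preceq S_n+\lambda\preceq(1+\eta)(S+\lambda)\quad\text{for all }\lambda\ge\lambda_n.\tag{4}$$

## 4. A deterministic inequality for KPLS

Let $\nu$ be the spectral measure of $b$ for $S_n$. It has $m_*\le n$ atoms, all located in $(0,\infty)$. We use the following standard facts [17, Chapter 2]. For $m\le m_*$,
$$\hat f_m=\frac{1-p_m(x)}x\Big|_{x=S_n}b,$$
where $p_m$ has degree $m$, $p_m(0)=1$, and $p_m$ is orthogonal in $L^2(\nu)$ to all polynomials of lower degree. The zeros of consecutive $p_m$ are positive and interlace. Finally, $p_{m_*}=0$ on the support of $\nu$.

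Let $\tau_m=-p_m'(0)$, which is the sum of the reciprocal zeros of $p_m$. Let $m(\lambda)$ be the largest $m\le m_*$ with $\tau_m\le1/\lambda$.

**Proposition 7.** There is an absolute constant $C$ such that, for all data, all $\lambda>0$ and all $g\in\mathcal H$,
$$\|(S_n+\lambda)^{1/2}(\hat f_{m(\lambda)}-g)\|\le C\Big(\|(S_n+\lambda)^{-1/2}(b-S_ng)\|+\sqrt\lambda\,\|e^{-S_n/(2\lambda)}g\|\Big).$$

Related bounds for linearly interpolated iterates appear in [18]. Proposition 7 concerns the actual iterates. As in [17, 18], we use Nemirovskii's idea of dividing out the smallest zero.

*Proof.* Dividing $S_n$ and $b$ by $\lambda$ leaves the iterates unchanged, so we may take $\lambda=1$. Put $m=m(1)$, $p=p_m$ and $I=\int e^{-2x}d\nu$. We first prove
$$\int_{x>1}\frac{p(x)^2}x\,d\nu\le CI.\tag{5}$$
This is trivial if $m=m_*$. Otherwise, let $z$ be the smallest zero of $p_{m+1}$. Put $\tilde p=p_{m+1}/(1-x/z)$ and $\tilde\tau=-\tilde p'(0)$. Interlacing and the choice of $m$ give
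$$\tilde\tau\le\tau_m\le1<\tilde\tau+1/z.$$
Since $|1-u|\le e^{-u}$ on $[0,5/4]$, we have
$$|\tilde p(x)|\le e^{-\tilde\tau x}\le e^{5/4}e^{-x}\qquad(0\le x\le5z/4).$$
Orthogonality gives $\int\tilde p^2(1-x/z)\,d\nu=0$. Hence $\int_{x>5z/4}\tilde p^2d\nu\le4\int_{x\le z}\tilde p^2d\nu$, and so $\int\tilde p^2d\nu\le CI$.

The polynomial $D=(p-\tilde p)/x$ has degree less than $m$. On $[0,1]$, both $p$ and $\tilde p$ lie in $[1-x,1]$, so $|D|\le1$ there. Put $J=\int xD^2d\nu$. Since $p$ is orthogonal to $D$,
$$J=-\int\tilde pD\,d\nu\le\frac12\int\tilde p^2d\nu+\frac12\big(\nu[0,1]+J\big).$$
Thus $J\le CI$, and $p=\tilde p+xD$ gives (5).

Now let $\xi=b-S_ng$ and $\Delta=\hat f_m-g$. On the spectral subspace for $[0,1]$, use
$$\Delta=\frac{1-p}x(S_n)\,\xi-p(S_n)g.$$
Both multipliers are bounded by one there, which gives the required bound on this subspace.

On the complementary subspace, use $S_n\Delta=\xi-p(S_n)b$. By (5), this part contributes at most $2\|(S_n+1)^{-1/2}\xi\|+C\sqrt I$. Finally,
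$$\sqrt I=\|e^{-S_n}(\xi+S_ng)\|\le\|(S_n+1)^{-1/2}\xi\|+\|e^{-S_n/2}g\|.\qquad∎$$

## 5. Proof of Theorem 1

Fix a deterministic $\lambda\in[\lambda_n,1]$. We work on the event that (4) holds with $\eta\le1/2$ for both halves of the sample. Its probability tends to one.

If $r\ge1/2$, then $f$ has a representative $g=S^{r-1/2}v\in\mathcal H$ with $\|v\|\le1$. If $r<1/2$, let $g$ be the minimum-norm representative of $1\{L\ge\lambda\}f$. In both cases,
$$\|f-g\|_2\le\lambda^r,\qquad \|g\|\le\max(1,\lambda^{r-1/2}).\tag{6}$$

**Step 1: noise.** We have
$$b-S_ng=\frac1n\sum_t\varepsilon_tK_{X_t}+\frac1n\sum_t(f-g)(X_t)K_{X_t}.$$
After multiplication by $(S+\lambda)^{-1/2}$, the first term has second moment at most $\mathcal N(\lambda)/n$. After multiplication by $(S_n+\lambda)^{-1/2}$, the second has norm at most $\|f-g\|_n=O_P(\lambda^r)$. By (4),
$$\|(S_n+\lambda)^{-1/2}(b-S_ng)\|^2=O_P(\mathcal B(\lambda)).\tag{7}$$

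**Step 2: bias.** We claim that
$$\lambda\|e^{-S_n/(2\lambda)}g\|^2=O_P(\mathcal B(\lambda)).\tag{8}$$
For $r<1/2$, this follows from (6). For $1/2\le r\le1$, operator monotonicity and (4) give $S^{2r-1}\preceq2(S_n+\lambda)^{2r-1}$. The left side of (8) is then at most $C\lambda^{2r}$.

Now let $r>1$, and fix $a>\max(2,1/(r-1))$. Use $k,\ell,\delta$ from Section 3, and define the random polynomial
$$w=\sum_{1\le|\alpha|<k}\Big(\frac1n\sum_th_\alpha(Z_t)\Big)h_\alpha.$$
Splitting $K_{G(z)}\otimes K_{G(z)}$ at Hermite degree $k$ gives $S_n-S=T_w+E$, where
$$\langle\phi,T_w\chi\rangle=\int w\,(\phi\circ G)(\chi\circ G)\,d\gamma.$$
By (2) and (3), $\mathbb E\|E\|_{\rm HS}^2\le v_k\le\lambda_n$. Also, $v_j\le2\ell/n+2\delta^{j-1}\bar\rho_n$ and $\delta\to0$. Hypercontractivity therefore gives
$$\mathbb E\|w\|_{L^a}\le\sum_{1\le j<k}(ad)^{j/2}\sqrt{v_j}\le C\big(\sqrt{\lambda_n}+\sqrt{\bar\rho_n}\big).$$

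For $x\ge\lambda$, let $\Pi_x=1\{S_n\le x\}$. For $\tau=2^jx<1$ with $j\ge1$, let $Q_\tau=1\{\tau<S\le2\tau\}$. The identity
$$\Pi_xQ_\tau S=S_n\Pi_xQ_\tau-\Pi_x(S_n-S)Q_\tau$$
gives the Davis–Kahan bound
$$\|\Pi_xQ_\tau\|\le\frac2\tau\|\Pi_x(S_n-S)Q_\tau\|.$$

By (4), a unit vector $\phi$ in the range of $\Pi_x$ has $\|\phi\|_2\le2\sqrt x$. A unit vector $\chi$ in the range of $Q_\tau$ has $\|\chi\|_2\le\sqrt{2\tau}$ and $\|\chi\|_\infty\le1$. Its $L^{2a/(a-2)}$ norm is thus at most $(2\tau)^{1/2-1/a}$. By Hölder's inequality,
$$\|\Pi_xQ_\tau\|\le\frac C\tau\Big(\|E\|+\sqrt x\,\tau^{1/2-1/a}\|w\|_{L^a}\Big).$$

We have $\|Q_\tau g\|\le(2\tau)^{r-1/2}$ and $\|1\{S\le2x\}g\|\le(2x)^{r-1/2}$. Moreover,
$$\sum_\tau\tau^{r-1-1/a}\le C,\qquad \sum_\tau\tau^{r-3/2}\le\sum_\tau\tau^{-1/2}\le Cx^{-1/2}.$$
Summing over the spectral blocks gives
$$\sqrt x\,\|\Pi_xg\|\le C\big(x^r+x\|w\|_{L^a}+\|E\|\big).$$
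Together with $\|e^{-S_n/(2\lambda)}g\|\le\sum_{j\ge1}e^{-(j-1)/2}\|\Pi_{j\lambda}g\|$, this proves (8).

Proposition 7, (4), (7) and (8) now yield
$$\|(S+\lambda)^{1/2}(\hat f_{m(\lambda)}-g)\|^2=O_P(\mathcal B(\lambda)).\tag{9}$$

**Step 3: validation.** Let $\|\cdot\|_{\rm v}$ be the empirical norm of the second half. Condition on all covariates and on the first $n$ errors. A sub-Gaussian union bound shows that, with probability $1-O(1/n)$, every $m$ satisfies
$$2|\langle\varepsilon,\hat f_m-f\rangle_{\rm v}|\le4\sqrt{\frac{\log n}n}\,\|\hat f_m-f\|_{\rm v}\le\frac12\|\hat f_m-f\|_{\rm v}^2+\frac{8\log n}n.$$
Put $W(h)=\|h-f\|_{\rm v}^2+\lambda_n\|h\|^2$. The definition of $\hat f$ then gives
$$W(\hat f)\le3W(\hat f_{m(\lambda)})+32(\log n)/n.$$

For every $h\in\mathcal H$, the quantity $\sqrt{W(h)}$ differs from $(\|h-g\|_{\rm v}^2+\lambda_n\|h-g\|^2)^{1/2}$ by at most $\sqrt{W(g)}$. By (4), the latter norm of $h-g$ is within a factor two of $\|(S+\lambda_n)^{1/2}(h-g)\|$. By (6), $W(g)=O_P(\mathcal B(\lambda))$.

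Consequently (9) implies $\|\hat f-f\|_2^2=O_P(\mathcal B(\lambda))$. Choosing the minimizing $\lambda$ proves the first assertion. For (1), take
$$\lambda=\min\{n^{-1/(2r+s)},(n\bar\rho_n)^{-1/(2+s)}\}.$$
This lies in $[\lambda_n,1]$, and $\mathcal B(\lambda)\le C\lambda^{-s}/n$. ∎

**Remark (correlated errors).** Suppose the errors are only centered and independent of the design, with $|\mathbb E\varepsilon_t\varepsilon_{t+h}|\le c(h)\le1$. Every Hermite coefficient of $\varphi=(S+\lambda)^{-1/2}K_{G(\cdot)}$ has norm at most one. Lemma 5 with $p=2$ therefore gives
$$|\mathbb E\langle\varphi(Z_t),\varphi(Z_{t+h})\rangle|\le\min\{\mathcal N(\lambda),(1-\rho(h))^{-d}\}.$$
So (7) and (9) hold with $n^{-1}\sum_{h<n}c(h)$ added to $\mathcal B(\lambda)$. This covers the finite-variance errors of [1], as well as long-memory errors.

## 6. Proof of Theorem 2

Part (a) follows from (1), because $\bar\rho_n=O(n^{-q})$. We prove (b) and (c) together, starting with the second term of $\psi_n$.

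**The Gaussian sequence.** Let $V$ be a smooth stationary centered Gaussian process on $\mathbb R$ with covariance $e^{-u^2/2}I_d$. Let $Y_t$ be i.i.d. with law $\gamma$, independent of $V$. Set
$$Z_t=\sqrt\delta\,V(t/M)+\sqrt{1-\delta}\,Y_t.$$

For (b), take $M=\infty$ and $\delta=n^{-q}$. Then (D) holds.

For (c), take $M=n^{1+1/d}$ and $\delta=M^{-q}/2$. The covariance bound holds at all lags, because $(1+h)^q\le M^q(1+h/M)$ and $(1+u)e^{-u^2/2}\le2$.

We may assume $n\delta\to\infty$, since otherwise the second term is smaller than the first. Put
$$D=\lceil(n\delta)^{s/(2+s)}\rceil,\qquad \lambda=D^{-1/s}.$$
Then $\lambda\to0$ and
$$\lambda D\le1,\qquad \lambda\ge n^{-1/2},\qquad n\lambda^2\delta\le D,\qquad \lambda^2\delta\asymp(\delta^s/n^2)^{1/(2+s)}.\tag{10}$$
It suffices to prove a lower bound of order $\lambda^2\delta$.

**The models.** Write $z=(z_0,\mathbf z)\in\mathbb R\times\mathbb R^{d-1}$. Partition $\mathbb R$ into $D$ intervals of equal Gaussian measure, and let $J$ be the index of the interval containing $z_0$. For parameters $\theta_j\in[-2,2]$ and unit vectors $v_j\in\mathbb R^{d-1}$, define
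$$B=\operatorname{sign}\big(\langle v_J,\mathbf z\rangle+\sqrt\delta\,\theta_J\big),\qquad G(z)=2^{-1/2}\big(e_0+\sqrt{\lambda D}\,B\,e_J\big),$$
where $(e_j)$ is the standard basis of $\ell^2$. Observing $X_t$ is equivalent to observing $(J_t,B_t)$.

Put $m_j=\mathbb E[B\mid J=j]=2\mathbb P(N(0,1)\le\sqrt\delta\,\theta_j)-1$. Then $|m_j|\le2\sqrt\delta$. On the span of $e_0,\dots,e_D$,
$$2S=\begin{pmatrix}1&\sqrt{\lambda/D}\,m^\top\\ \sqrt{\lambda/D}\,m&\lambda I_D\end{pmatrix}.$$
By interlacing, all but one eigenvalue of $S$ are at most $\lambda$. Hence
$$\mathcal N(x)\le x^{-s}+D(\lambda/x)^s=2x^{-s},$$
which is (C).

The top eigenvalue $\kappa$ of $2S$ lies in $[1,1+\sqrt\lambda]$. Its eigenvector is $(1,\sqrt{\lambda/D}\,m/(\kappa-\lambda))$. Take as target the corresponding eigenfunction
$$f=2^{-r-1}+c_JB,\qquad c_j=\frac{2^{-r-1}\lambda m_j}{\kappa-\lambda}.$$
It satisfies (S), because $Lf=(\kappa/2)f$ and $\|f\|_2\le2^{-r}$.

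For any estimator, put $\tilde c_j=(\tilde f(j,+)-\tilde f(j,-))/2$. Each point $(j,\pm)$ has mass at least $1/(4D)$, so
$$\|\tilde f-f\|_2^2\ge\frac1{2D}\sum_j(\tilde c_j-c_j)^2.\tag{11}$$

**A nearly constant direction.** Let $W$ consist of the last $d-1$ coordinates of $V$. Choose a unit vector $a$ orthogonal to the derivatives $W^{(1)}(0),\dots,W^{(d-2)}(0)$, as a measurable function of them. For $d=2$, take $a=1$. Put $\omega=\langle a,W(0)\rangle$.

Given these derivatives, $W(0)$ is a nondegenerate Gaussian vector, since the spectral measure has infinite support. Hence $1/4\le|\omega|\le1/2$ with positive probability. Also, $(n/M)^{d-1}\le n^{-1/2}\le\lambda$. By Taylor's theorem, there is an event determined by $V$, of positive probability independent of $n$, on which
$$\tfrac14\le|\omega|\le\tfrac12,\qquad \max_{t\le n}|\langle a,W(t/M)\rangle-\omega|\le C\lambda.\tag{12}$$

Condition on such a $V$ and on all $J_t$, and reveal them to the estimator. Let $n_j=\#\{t:J_t=j\}$. At least half of the indices satisfy $n_j\le2n/D$.

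**Indistinguishable pairs.** Give the pairs $(\theta_j,v_j)$ independent uniform priors, independently of $Z$ and $V$. Consider the involution
$$(\theta,v)\mapsto(\theta',v')=\big(\theta+2\omega\langle a,v\rangle,\ v-2\langle a,v\rangle a\big).$$
It preserves the prior restricted to the invariant set
$$\mathcal U=\{|\theta|\le2,\ |\theta'|\le2,\ |\langle a,v\rangle|\ge1/2\}.$$
This set contains all pairs with $|\theta|\le1$ and $|\langle a,v\rangle|\ge1/2$. Its prior mass is thus bounded below.

Fix $j$ with $n_j\le2n/D$. Apply the involution to $(\theta_j,v_j)\in\mathcal U$, leaving the other parameters unchanged. Then $|\theta_j-\theta_j'|\ge1/4$, so $|m_j-m_j'|\asymp\sqrt\delta$. Weyl's inequality gives $|\kappa-\kappa'|\le D^{-1/2}$. Consequently,
$$|c_j-c_j'|\asymp\lambda\sqrt\delta,\qquad |c_i-c_i'|\le C\lambda\sqrt{\delta/D}\quad(i\ne j).\tag{13}$$

Conditionally, the $B_t$ are independent. For $J_t=j$, $B_t$ is the sign of a normal variable with variance $1-\delta$ and mean
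$$\sqrt\delta\big(\langle v_j,W(t/M)\rangle+\theta_j\big).$$
By (12), the involution changes this mean by at most $C\lambda\sqrt\delta$. Data processing, the chain rule, (13) and (10) bound the Kullback–Leibler divergence between the two conditional laws of the data by
$$Cn_j\lambda^2\delta+\frac12\sum_in_i(c_i-c_i')^2\le Cn\lambda^2\delta/D\le C.$$

The two error probabilities of any test sum to at least $\frac12e^{-\mathrm{KL}}$ [19, Chapter 2]. Integrating over $\mathcal U$ and the other parameters therefore gives
$$\mathbb P\big(|\tilde c_j-c_j|\ge c\lambda\sqrt\delta\big)\ge c.$$
After removing the conditioning, the fraction of indices with such an error has expectation at least some $c'>0$. It is thus at least $c'/2$ with probability at least $c'/2$. By (11), the loss is then at least $c\lambda^2\delta$. This holds on average over the prior, and hence for some model.

**The first term.** Take $\delta=0$, $D=\lceil n^{s/(2r+s)}\rceil$ and $\lambda=D^{-1/s}$ in the same design. Each $f=c_JB$ with $c_j=\pm(\lambda/2)^r$ satisfies (S). If $n_j\le2n/D$, flipping the sign of $c_j$ gives divergence at most $Cn\lambda^{2r}/D\le C$. The same testing argument gives the lower bound $c\lambda^{2r}\asymp n^{-2r/(2r+s)}$. ∎

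## 7. Proof of Theorem 3

**(a)** By Pinsker's theorem [20], $\mathcal R_n^\circ\asymp n^{-2r/(2r+s)}$, and a coordinatewise linear estimator with weights in $[0,1]$ has maximal risk $(1+o(1))\mathcal R_n^\circ$. In particular, $\lambda_n=o(\mathcal R_n^\circ)$.

Let $\mathcal V$ be spanned by the eigenfunctions with $\mu_j\ge\lambda_n$, taken orthonormal in $L^2(P_X)$. On $\mathcal V$ we have $\lambda_n\|h\|^2\le\|h\|_2^2$. By (4), the empirical Gram matrix $\Gamma$ of this basis satisfies $\|\Gamma-I\|\le2\eta$. Work on the event $\eta\le1/4$.

The component $f_\perp$ of $f$ orthogonal to $\mathcal V$ has $\|f_\perp\|\le1$ and $\|f_\perp\|_2^2\le\lambda_n$. Hence $\|f_\perp\|_n^2\le2\lambda_n$, simultaneously for all $f$ satisfying (S).

The least squares coefficients on $\mathcal V$ are conditionally Gaussian, with covariance $\Gamma^{-1}/n$ and squared bias $O(\lambda_n)$. Applying Pinsker's weights gives
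$$\sqrt{\mathcal R_n}\le(1+o_P(1))\sqrt{\mathcal R_n^\circ}+O(\sqrt{\lambda_n}).$$

For the lower bound, restrict $f$ to $\mathcal V$. The least squares coefficients are then sufficient. They can be simulated from the sequence model with variance $1/((1+2\eta)n)$ by adding independent Gaussian noise.

By scaling, dividing the variance by $1+2\eta$ reduces the minimax risk over the ellipsoid by at most that factor. Restricting to $\mathcal V$ reduces it by at most $\lambda_n$, since the other coordinates can be estimated by zero. Hence
$$\mathcal R_n\ge\mathcal R_n^\circ/(1+2\eta)-\lambda_n.$$

**(b)** Partition $\mathbb R$ into consecutive intervals $I_1<I_2<\cdots$ of Gaussian measures $\mu_j$ proportional to $j^{-1/s}$. Let $K(x,x')$ be the indicator that $x$ and $x'$ lie in the same interval. The eigenvalues are $\mu_j$, with eigenfunctions $1_{I_j}/\sqrt{\mu_j}$.

Since (B) fails, there is $c_0>0$ such that $\rho(n)\ge\delta:=c_0/\log n$ along a subsequence. By Pólya's criterion, $(\rho(h)-\delta)_+$ is positive definite. As in [21], we may therefore write
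$$Z_t=\sqrt\delta\,W+\sqrt{1-\delta}\,Y_t\qquad(t\le n),$$
where $W$ and each $Y_t$ are standard normal, and $W$ is independent of $(Y_t)$.

We have $\sum_{i\ge j}\mu_i\asymp j^{1-1/s}$. Thus every $I_j$ with $j>n^{s/(4r+2s)}$ lies to the right of $c_1\sqrt{\log n}$, for some $c_1>0$.

Fix $A>0$ and condition on a value $W\le-A$. On those intervals, the density of $Z_t$ relative to $\gamma$ is at most
$$2e^{-A\sqrt\delta\,x}\le\vartheta:=2e^{-Ac_1\sqrt{c_0}}.$$
Put $D=\lceil(\vartheta n)^{s/(2r+s)}\rceil$, and let $n_j$ count the observations in $I_j$. By Markov's inequality, with conditional probability at least $1/2$,
$$\frac1D\sum_{D<j\le2D}\frac{n_j}{\mu_j}\le2\vartheta n.$$
On this event, at least half of these indices satisfy $n_j/\mu_j\le4\vartheta n$.

Consider targets with coefficients $\pm c(\vartheta n)^{-1/2}$ for $D<j\le2D$, and zero elsewhere. For a small $c$ independent of $A$, they satisfy (S). Flipping a sign at an index with $n_j/\mu_j\le4\vartheta n$ gives divergence at most $8c^2$. Coordinatewise testing yields
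$$\mathcal R_n\ge c'\frac D{\vartheta n}\ge c''\,\vartheta^{-2r/(2r+s)}\,\mathcal R_n^\circ,$$
with $c''$ independent of $A$.

Along the subsequence, this holds with probability at least $\mathbb P(W\le-A)/2$. Taking $A$ large makes $\vartheta$ arbitrarily small, which proves (b). ∎
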